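\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
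\newtheorem{rem}[thm]{Remark}

\title{Projective Varieties are Locally Well-Poised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine embedding is well-poised if the initial ideal at every point of its tropicalization is prime. We show that every projective variety over an algebraically closed field is covered by affine open subsets with well-poised embeddings. There is no restriction on the singularities or on the characteristic, and resolution of singularities is not used. It follows that every projective variety can be re-embedded so that all tropical initial ideals become prime after saturation. The saturation cannot be omitted, even for homogeneous spaces: in characteristic other than two, the Grassmannian $\Gr(k,r)$ has a well-poised system of homogeneous coordinates if and only if $\min(k,r-k)\leq 2$.
\end{abstract}
\maketitle

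\section{Introduction}

Fix an algebraically closed field $\KK$, with the trivial valuation. Consider a variety $X\subset \Aff^N$ with ideal $I_X$, and suppose that $X^\circ=X\cap(\KK^*)^N$ is non-empty. Ilten and Manon \cite{IM} call the embedding \emph{well-poised} if the initial ideal $\In_w(I_X)$ is prime for every $w\in\Trop(X^\circ)$. In that case each point of the tropical variety is a valuation on the coordinate ring, and the coordinates are a Khovanskii basis for all of these valuations at once \cite{KM}.

The known examples are very special. They include toric varieties, linear spaces, the Grassmannians $\Gr(2,r)$ \cite{SS}, and affine rational complexity-one $T$-varieties \cite{IM}. The property passes to torus quotients \cite{CM}, and the hypersurfaces which have it are classified in \cite{CDMRV}. General coordinates do not help. Kaveh, Manon and Murata \cite{KMM} show that for a Cohen--Macaulay graded domain these give prime ideals on the cones of positive codimension, but on the maximal cones only for linear spaces. Indeed, $\dim X$ general hyperplanes meet a projective variety $X$ in $\deg X$ points, and all of these points give the same cone. One can add coordinates to tell them apart, but the new coordinates create new intersection points with the same defect.

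Our main theorem says that this process can be brought to an end.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $X$ be a projective variety over $\KK$. Every finite subset of $X$ is contained in an affine open subset which has a well-poised embedding.
\end{thm}

In particular, every function field and every singularity occurs on a well-poised variety. Moreover, $X$ itself has a projective embedding for which the saturation of every tropical initial ideal by the product of the variables is prime (Corollary \ref{cor:proj}).

The closest earlier result is the theorem of Luxton and Qu \cite{LQ}, conjectured by Tevelev \cite{Tev}, that in characteristic zero every variety has a very affine open subset with smooth initial degenerations. Their proof uses resolution of singularities and general hyperplanes, and the degenerations it produces are usually disconnected. Ours are integral, in every characteristic. For smooth $X$ in characteristic zero they are smooth as well (Remark \ref{rem:smooth}).

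By \cite[Theorem 10.6]{GRW}, integrality of all initial degenerations gives a continuous section of the tropicalization map on the whole of $\Trop(X^\circ)$. The faithful tropicalization theorems of \cite{BPR,GRW,APW} control a skeleton chosen in advance, but not the rest of the tropical variety. Embeddings which control all of it were constructed for Mumford curves in \cite{Jell,GJ}. These papers work over non-trivially valued fields, which we do not consider.

The proof of Theorem \ref{intro:main} has two parts. We first compactify an open subset of $X$ so that the units on each one-dimensional boundary stratum distinguish its ends. The idea is to remove a hypersurface $g_1\cdots g_{2s}=F$, on which the $g_i$ are automatically invertible, in place of the hypersurfaces $g_i=0$. We then remove further hypersurfaces which meet the boundary curves only at their ends. These create no new repeated cones, and we have enough freedom in their Newton polyhedra to pull the old cones apart.

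It is natural to ask for a global version, with homogeneous coordinates and no saturation. Ilten and Wrobel \cite{IW} found singular rational curves for which no maximal cone is ever prime. Grassmannians, by contrast, have many prime cones. The Pl\"ucker embedding of $\Gr(3,6)$ is not well-poised \cite{SS}, but one could hope to repair this by adding generators, as proposed in \cite{BLMM}. Our second result shows that this is impossible.

\begin{thm}[Theorem \ref{thm:grass}]
Suppose that $\operatorname{char}\KK\neq 2$. The section ring of an ample line bundle on $\Gr(k,r)$ has a well-poised set of homogeneous generators if and only if $\min(k,r-k)\leq 2$.
\end{thm}

\noindent No compatibility with the torus action is assumed here. We show that it can always be arranged.

The paper is organized as follows. In \S\ref{sec:models} we introduce the compactifications we use and a criterion for being well-poised. The effect of removing a hypersurface is described in \S\ref{sec:hyp}. The two parts of the proof of Theorem \ref{intro:main} occupy \S\ref{sec:first} and \S\ref{sec:sep}. Grassmannians are treated in \S\ref{sec:grass}, which is independent of the other sections.

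\section{Models}\label{sec:models}
\subsection{Basics}
Varieties are integral. We refer to \cite{MS} for tropical geometry and to \cite{KKMS} for cone complexes. We use Bertini's theorems as in \cite[Th\'eor\`eme 6.3]{Jou}: a general hyperplane section of a quasi-projective variety of dimension at least two is integral, and a general member of a base point free linear system whose image has dimension at least two is irreducible.

If $\sigma$ is a cone of a rational cone complex, we write $M_\sigma$ for its lattice of integral linear functions and put $A_\sigma=\spec\KK[\sigma^\vee\cap M_\sigma]$. The \emph{carrier} of a point is the cone containing it in its relative interior.

\begin{defn}
A \emph{model} of dimension $n$ consists of the following.
\begin{enumerate}
\item A complete $n$-dimensional variety $Y$, stratified by affine varieties $O_\sigma$ indexed by the cones of a finite rational cone complex $\Sigma$. We write $U=O_0$ for the open stratum.
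\item Near each point of $O_\sigma$, a flat morphism to $A_\sigma$, called a \emph{chart}, under which $O_\tau$ is the scheme-theoretic preimage of the orbit of each face $\tau$. Charts are given up to multiplying the characters by units, and in this sense are compatible with one another and with passage to faces.
\item A lattice $\Lambda$ with a homomorphism to $\CO(U)^*$, such that in every chart each element of $\Lambda$ is a character times a unit.
\end{enumerate}
\end{defn}

By the local criterion for flatness, multiplying characters by units does not affect flatness at a point of $O_\sigma$. A model is like a toroidal embedding, except that its strata may be singular. Charts are smooth at the smooth points of $O_\sigma$.

We call strata of dimension $0,1,2$ \emph{nodes}, \emph{curves} and \emph{surfaces}, and we let $\Gamma\subset Y$ be the union of the nodes and curves. Since strata are affine, every cone is a face of the cone of a node. At a node the chart is \'etale, so the complete local ring is $\KK[[\sigma^\vee\cap M_\sigma]]$. If $\sigma$ is simplicial, $\Gamma$ is there a union of $n$ coordinate axes. Sections on its branches therefore glue as soon as their values agree.

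A function $\psi$ on $|\Sigma|$ which is integral linear on each cone defines a Cartier divisor $D_\psi$, with local equations $\chi^{\psi|_\sigma}$. A \emph{datum} $(\psi,a)$ is such a function together with integers $a_{C,p}$, indexed by the curves $C$ and the nodes $p\in\overline C$, such that
\[
D_\psi|_{\overline C}\sim\sum\nolimits_p a_{C,p}\,p\qquad\text{for every curve }C.
\]
The data form a finitely generated abelian group. Each unit $u$ on a curve gives a datum $(0,\dv u)$.

\subsection{A Criterion}
The maps $\Lambda\to M_\sigma$ define a map $\trop:|\Sigma|\to\Hom(\Lambda,\RR)$, linear on each cone. The kernel $\Lambda_\sigma$ of $\Lambda\to M_\sigma$ restricts to units on $O_\sigma$, giving a morphism
\[
\iota_\sigma:O_\sigma\to\Hom(\Lambda_\sigma,\KK^*).
\]
Let $\Bad(O_\sigma)$ be the locus, in the Hilbert scheme, of length two subschemes of $O_\sigma$ on which $\iota_\sigma$ is constant. We put $b(O_\sigma)=\dim\Bad(O_\sigma)-\dim O_\sigma$, where $\dim\emptyset=-\infty$.

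\begin{defn}
A model is \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(R)] Every map $\Lambda\to M_\sigma$ is surjective.
\item[(S)] For every curve $C$ and distinct nodes $p,p'\in\overline C$, the functionals $\ord_p$ and $\ord_{p'}$ on $\CO(C)^*$ are not positive multiples of each other.
\item[(V)] For every stratum $O$, either each length two subscheme of $O$ is separated by a unit of $O$, or else $\dim O\geq2$ and $b(O)<0$.
\end{itemize}
\end{defn}

It suffices to check (R) at the nodes. Note that (S) and the first alternative of (V) allow all units of the stratum, not only those coming from $\Lambda$. The following criterion is a singular version of \cite[Proposition 3.1]{LQ}.

\begin{prop}\label{prop:crit}
Suppose that a model satisfies {\rm(R)}, that $\trop$ is injective, and that $\Bad(O)=\emptyset$ for every stratum $O$. Then a basis of $\Lambda$ and its inverses give a well-poised embedding of $U$.
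\end{prop}
\begin{proof}
By injectivity, the cones $\trop(\sigma)$ form a fan. Let $P$ be its toric variety, with torus $T=\Hom(\Lambda,\KK^*)$. The map $U\to T$ extends to $Y\to P$. Splitting $\Lambda=M_\sigma\oplus\Lambda_\sigma$, the open subset of $P$ attached to $\sigma$ becomes $A_\sigma\times\Hom(\Lambda_\sigma,\KK^*)$, and near $O_\sigma$ the first component of our map is a chart. So $O_\sigma$ is the scheme-theoretic preimage of the corresponding orbit, to which it maps by $\iota_\sigma$. Thus $Y\to P$ is proper and contracts no subscheme of length two, hence is a closed embedding.

The same local description shows that the multiplication map $T\times Y\to P$ is flat, and that its fibers are products of strata with tori. A lattice point $w$ in the support of the fan defines a map $\Aff^1\to P$. Pulling back the multiplication map gives, up to inversion on $T$, the Gr\"obner degeneration of $U\subset T$ with respect to $w$. Its special fiber is therefore integral. Since $Y$ is complete, $\Trop(U)$ lies in the support of the fan, and every initial ideal occurs at a lattice point. So all tropical initial ideals of $U$ in $\KK[\Lambda]$ are prime.

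Finally, write $\KK[\Lambda]=\KK[x_i,y_i]/\langle x_iy_i-1\rangle$. A tropical weight gives $x_i$ and $y_i$ opposite values, so these relations are homogeneous. The initial ideals in $\KK[x_i,y_i]$ are thus the preimages of those in $\KK[\Lambda]$.
\end{proof}

\subsection{Subdivisions}\label{sec:subdiv}
A rational subdivision of $\Sigma$ defines, by base change in the charts, a new model with the same $U$ and $\Lambda$. Assume (R). Then the new strata are products of old strata with tori, and the new maps $\iota$ are products of the old ones with identity maps. So subdivision preserves goodness and the values of $b$. Each new curve is a copy of an old curve or of $\KK^*$.

We call $\psi$ \emph{positive} if for each cone $\tau$ there is $u\in\Lambda\otimes\mathbb{Q}$ such that $\psi+u$ is zero on $\tau$ and positive on $\sigma\setminus\tau$ for all cones $\sigma\supset\tau$. After scaling $\psi$ we may take $u\in\Lambda$. Then $u$ restricts to a section of $\CO(D_\psi)$ on $\overline O_\tau$ with zero set $\overline O_\tau\setminus O_\tau$. In particular, $\psi$ is part of a datum with all $a_{C,p}>0$. Moreover, every positive-dimensional subvariety of $Y$ carries a non-zero section of $\CO(D_\psi)$ with a zero, because strata are affine. By Kleiman's criterion \cite[Chapter III, \S1]{Kle}, $D_\psi$ is ample.

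\begin{lemma}\label{lemma:subdiv}
If {\rm(R)} holds, $\Sigma$ has a unimodular subdivision with a positive function, in which each cone is determined by its rays, and each non-zero cone has a ray whose carrier in $\Sigma$ is the carrier of the relative interior of that cone.
\end{lemma}
\begin{proof}
Choose a smooth projective fan in $\Hom(\Lambda,\RR)$ in which every $\trop(\sigma)$ is a union of cones. Subdivide it barycentrically and pull it back to $\Sigma$. The result is unimodular by (R), and has the last two properties because it is a barycentric subdivision. Since $\trop$ is injective on each cone, an ample toric divisor gives a positive function.
\end{proof}

\section{Removing a Hypersurface}\label{sec:hyp}
\subsection{Simple Sections}
Let $Y$ be a model of dimension $n\geq2$ and $f$ a section of $\CO(D_\psi)$. We also view $f$ as a regular function on $U$. At a node with cone $\sigma$, the section is a power series, with a Newton polyhedron contained in $\sigma^\vee$.

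\begin{defn}
The section $f$ is \emph{simple} if
\begin{enumerate}
\item it has no zeros on curves;
\item its zero scheme on each stratum of dimension at least two is a non-empty integral hypersurface;
\item at each node, the compact edges of the Newton polyhedron are primitive, and the truncation of $f$ to each compact face of positive dimension is an irreducible Laurent polynomial.
\end{enumerate}
\end{defn}

By (1), each Newton polyhedron meets every ray of $\sigma^\vee$. Its normal fan therefore subdivides $\sigma$ without changing the proper faces, and these fans fit together to a subdivision $\Sigma^f$. For $x\in\sigma$, let $\varphi(x)$ be the minimum of $\langle w,x\rangle-\psi(x)$ over $w$ in the Newton polyhedron. The next lemma describes the tropical modification along $\varphi$.

\begin{lemma}\label{lemma:mod}
A simple section $f$ determines a model $Y^+$ with $U^+=U\setminus V(f)$ and $\Lambda^+=\Lambda\oplus\ZZ f$, as follows.
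\begin{enumerate}
\item The cones of $\Sigma^+$ are those of $\Sigma^f$, together with $\tau\times\RR_{\geq0}$ whenever $\tau$ is a cone of $\Sigma$ of dimension at most $n-2$ or the normal cone of a compact face of positive dimension. We have $\trop^+(x,z)=(\trop(x),\varphi(x)+z)$.
\item The strata are the sets $O\setminus V(f)$ and $O\cap V(f)$ for positive-dimensional strata $O$ of $Y$, and strata lying over nodes. Over a node at which {\rm(R)} holds, all strata satisfy {\rm(R)} and have $\Bad=\emptyset$, and all curves satisfy {\rm(S)}.
\item For a surface $S$ of $Y$, the nodes of the curve $S\cap V(f)$ correspond to the compact edges of the Newton polygons of $f|_{\overline S}$ at the nodes of $\overline S$. The order of a unit of $S$ at such a node is the pairing of its exponent with the primitive inner normal of the edge.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $Y^+$ is the one defined by $\Sigma^f$. It agrees with $Y$ away from the nodes, and its strata over a node are tori. Near the torus $O_\tau$ normal to a compact face with vertex $w$, we have $f=\chi^wf_\tau$ with $f_\tau$ regular, and $f_\tau|_{O_\tau}$ is the truncation of $f$ divided by $\chi^w$. Hence the strict transform of $V(f)$ is a Cartier divisor which meets each stratum in an integral hypersurface or not at all. Adding its local equation to a chart gives a map to $A_\tau\times\Aff^1$, which is flat by the fiberwise criterion. This gives the model and the descriptions of its cones and strata.

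If (R) holds at a node, then $\Lambda$ supplies all characters of the tori over it, and $f$ supplies the new coordinate. A curve over the node is $\KK^*$, or $\KK^*$ minus a point, or a curve in $(\KK^*)^2$ whose Newton polygon has primitive edges. A primitive edge gives exactly one node, at which characters have the orders given by the inner normal. This proves (S) for these curves, and also (3).
\end{proof}

\begin{lemma}\label{lemma:bad}
Let $O$ be a stratum satisfying {\rm(R)}. Suppose that the simple section $f$ is the sum of a fixed section and a general element of a linear system which embeds an open set $O'\subset O$. Then the parts of $\Bad(O\setminus V(f))$ and $\Bad(O\cap V(f))$ supported in $O'$ have dimension at most $\dim\Bad(O)-1$ and $\dim\Bad(O)-2$, respectively.

In particular, if this holds with $O'=O$ for all strata of dimension at least two, then $b$ drops on both pieces of each such stratum, and {\rm(V)} passes to $Y^+$.
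\end{lemma}
\begin{proof}
Trivialize $\CO(D_\psi)$ on $O$ by an element of $\Lambda$. For a length two subscheme of $O'$, it is one condition on $f$ to be constant there, and two conditions to vanish there. The bounds follow by counting dimensions. If a surface has $b<0$, the new curve in it has $b\leq-2$, so its bad locus is empty.
\end{proof}

\begin{rem}\label{rem:irr}
Consider a base point free linear system of Laurent polynomials on a torus, with image of dimension at least two. By Bertini, a general member is a power of an irreducible polynomial. If its Newton polytope has a primitive edge, it is irreducible. In particular, a Laurent polynomial with general coefficients and primitive edges is a monomial or is irreducible.
\end{rem}

\subsection{Extending Sections from Curves}
Suppose that $\Sigma$ is unimodular. Let $W\supset\Gamma$ be a reduced closed curve such that $W\setminus\Gamma$ lies in surface strata and its closure meets $\Gamma$ only in nodes. We assume that each node is of one of two kinds. At an \emph{ordinary} node, $W=\Gamma$ locally. At a \emph{special} node the chart has coordinates $t,z_1,\ldots,z_{n-1}$, and $W$ consists of the axes and one further branch in each $(z_i,z_j)$-plane, smooth and transverse to both axes.

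\begin{lemma}\label{lemma:extend}
Let $D_\psi$ be ample and $m\gg0$. Suppose that a section of $\CO(mD_\psi)|_W$ has no zeros except at nodes, and at each node is non-zero or lies in $\fm^4$. Then its general extension $f$ to $Y$ is simple, and Lemma \ref{lemma:bad} applies with $O'=O\setminus W$.
\end{lemma}

Sections on the components of $W$ which vanish to high enough order at a node glue there and lie in $\fm^4$. The order required depends only on $W$.

\begin{proof}
For $m\gg0$ the section extends, and $H^0(I_W(mD_\psi))$ embeds $Y\setminus W$. This gives the last claim and the first two conditions for simplicity. Consider a node at which $f$ vanishes. There $f$ is the sum of a series of order at least four on each axis, monomials of degree at least four involving at least two variables, an element of $\fm I_W$, and a general linear combination of generators of $I_W$. Call the leading exponents on the axes \emph{axial}.

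At an ordinary node with coordinates $z_i$, the generators are the $z_iz_j$ with $i\neq j$. Only their exponents and the axial ones lie on compact faces, and no compact face has two axial exponents. Hence all compact edges are primitive, and the truncations have general coefficients up to scaling. Remark \ref{rem:irr} applies.

At a special node the generators are $tz_i$, $z_iz_jz_k$ and $z_iz_j\ell_{ij}$, with $i,j,k$ distinct, where the linear part of $\ell_{ij}(z_i,z_j)$ involves both variables. The vertices are the axial exponents and those of $tz_i$ and $z_i^2z_j$. Again no compact face has two axial exponents. The segment from $z_i^2z_j$ to the axial exponent of $z_j$ passes above $z_iz_j^2$. The segment from $z_i^2z_j$ to $z_k^2z_j$ is a diagonal of the hexagon spanned by the mixed cubic monomials in $z_i,z_j,z_k$. Any other two vertices differ by one in some coordinate. So the compact edges are primitive.

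The only relations among the coefficients of a truncation, up to scaling, link $z_i^2z_j$ with $z_iz_j^2$. If a face contains at most one linked pair, a translation in the torus makes the coefficients general. If it contains two, then three variables $z_i,z_j,z_k$ have equal weight and the face contains their hexagon. The truncation then moves in a base point free system whose ratios include the linear parts of $\ell_{ij}$ and $\ell_{ik}$ divided by $z_k$ and $z_j$, respectively. These are algebraically independent. In both cases Remark \ref{rem:irr} applies.
\end{proof}

\section{Existence of a Good Model}\label{sec:first}
Let $X\subset\PP^N$ be a variety of dimension $n\geq1$, and $Z\subset X$ a finite set. Choose general coordinates $x_0,\ldots,x_N$. By Bertini, $X$ meets each torus orbit in a variety of the expected dimension or in a reduced finite set. The coordinates vanishing at a point form a regular sequence, hence a chart. So $X$ is a model, with $\Lambda$ the character lattice. It satisfies (R), all bad loci are empty, and $Z\subset U$. It usually fails (S). In this section we prove the following.

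\begin{prop}\label{prop:good}
If $n\geq2$, there is a good model whose open stratum is a principal open subset of $X\cap(\KK^*)^N$ containing $Z$.
\end{prop}

\subsection{Grids on Curves}\label{sec:grid}
For each curve $C$ and node $p\in\overline C$, choose a rational function $u_{C,p}$ on $\overline C$ which vanishes at $p$ and is invertible at the other nodes, at the singular points, and on $Z$. Let $P$ be the set of all zeros and poles of these functions other than nodes. Put $L=\CO_X(c)$ with $c\gg0$.

\begin{lemma}\label{lemma:grid}
For $s\gg c$ there are a finite set $Q\supset P$ of smooth points of curves, disjoint from $Z$, and reduced divisors $G_1,\ldots,G_{2s}$ of sections of $L|_\Gamma$, such that $G_1,\ldots,G_s$ partition $Q$, so do $G_{s+1},\ldots,G_{2s}$, and any two $G_\alpha$ share at most one point.
\end{lemma}
\begin{proof}
Choose disjoint intervals $K_C\subset\ZZ/s$ with $\#K_C=\deg L|_{\overline C}$. We look for distinct points $q_{ij}\in C$, indexed by $i,j\in\ZZ/s$ with $j-i\in K_C$, whose row sums and column sums all have class $L|_\Gamma$. These sums define a map $\Phi$ from the space of configurations to
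\[
J=\Big\{(\rho,\kappa)\in\Pic(\Gamma)^s\times\Pic(\Gamma)^s\ \Big|\ \sum\rho_i=\sum\kappa_j\Big\},
\]
and its image lies in the connected component of $(L,\ldots,L)$.

Independently of $c$, fix a reduced divisor $D$ of smooth points of $\Gamma$ such that $H^1(\CO_\Gamma(D-p))=0$ for all $p\in D$. Then the tangent directions of any $\#D-1$ of its points span $H^1(\CO_\Gamma)$. For each $p\in D\cap C$, reserve two consecutive elements of $K_C$. The corresponding pairs $(i,j)$ are the edges of a connected bipartite graph on all rows and columns. Let $\Phi_1$ be the contribution to $\Phi$ of all reserved points. Consider the configuration in which the points reserved for $p$ all lie at $p$. By connectedness, $\Phi_1$ is a submersion there, even if any one point is held fixed. Hence the same is true on a dense open set $\Omega_1$ of configurations.

Reserve a second, disjoint set of elements to obtain $\Phi_2$ and $\Omega_2$. Fix all remaining points so that they are distinct, include $P$, and avoid $Z$. Shrink each $\Omega_i$ so that its configurations consist of distinct points avoiding these and $Z$. The sets $\Phi_i(\Omega_i)$ are dense and open in components of the group $J$, so their sum is a whole component. We thus find $\omega_i\in\Omega_i$ giving $\Phi=(L,\ldots,L)$. Every point of $\omega_1$ moves along the smooth fiber of $\Phi_1$ through $\omega_1$, so we can make $\omega_1$ disjoint from $\omega_2$.
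\end{proof}

Let $g_\alpha\in H^0(X,L)$ be a general extension of a section with divisor $G_\alpha$. Each $q\in Q$ lies on exactly two $G_\alpha$, and is determined by this pair of \emph{indices}. The ratios $g_\alpha/g_\gamma$ and the $u_{C,p}$ are units on $C\setminus Q$.

These units show that $C\setminus Q$ satisfies (S). Indeed, $u_{C,p}$ has positive order at $p$ and order zero at the other old nodes. Given $q\in Q$ and another end $q'$, choose an index $\alpha$ of $q$ with $q'\notin G_\alpha$, and $\gamma$ with $q,q'\notin G_\gamma$. Then
\begin{equation}\label{eqn:sep}
g_\alpha/g_\gamma\ \text{ vanishes at $q$ and is invertible at $q'$.}
\end{equation}

If $n=1$, we add the points of $Q$ as nodes and these units to $\Lambda$. Proposition \ref{prop:crit} then proves Theorem \ref{intro:main}. From now on $n\geq2$.

\subsection{A Hypersurface with Double Points}
For each surface $S$, let $F_S\in H^0(X,L)$ be a monomial involving exactly the coordinates which do not vanish on $S$. It vanishes on all other surfaces. Put
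\[
h=g_1\cdots g_{2s}+\sum\nolimits_Sc_SF_S^{2s}+h',
\]
where the $c_S$ are general constants and $h'$ is a general section of $L^{2s}$ vanishing on all surfaces. Then $h$ has no zeros on $Z$, and its zero set on $\Gamma$ is $Q$.

Let $q\in Q$ have indices $\alpha,\beta$. After renumbering and dehomogenizing, local coordinates at the smooth point $q$ are $x_1,\ldots,x_{n-1}$ and $y=g_\alpha$. The surfaces through $q$ are the $(y,x_j)$-planes. Up to a scalar, the leading form of $h$ is
\[
\theta=y\Big(y+\sum\nolimits_j\mu_jx_j\Big)+\sum\nolimits_{j<l}c_{jl}x_jx_l,
\]
with all $\mu_j\neq0$ and the $c_{jl}$ general.

\begin{lemma}\label{lemma:h}
The zero scheme of $h$ on each stratum of dimension at least two is integral. For each surface $S$, the curve $S\cap V(h)$ satisfies {\rm(S)}.
\end{lemma}
\begin{proof}
In dimension at least three, apply Bertini to $h'$. On $S$, the zero scheme is a general fiber of $\phi=g_1\cdots g_{2s}/F_S^{2s}$. Near $q\in Q\cap\overline S$, this function is a unit times $g_\alpha g_\beta/x_j^e$ with $e\geq3$. For the monomial valuation giving $g_\alpha$ and $x_j$ the values $e-1$ and $1$, the residue of $\phi$ generates the residue field. The algebraic closure of $\KK(\phi)$ in $\KK(S)$ embeds in that field, so it equals $\KK(\phi)$. As $\KK(\phi)$ has transcendence degree one, the extension is then also separable \cite[\S7]{Bad}. So the generic fiber is geometrically integral, and a general fiber is integral.

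The ends of this curve are its two branches at each $q\in Q\cap\overline S$. None of the $g_\alpha$ vanishes on the curve, so their ratios are units. Ends over different points are distinguished by \eqref{eqn:sep}. On the two branches at $q$, the unit $g_\alpha/g_\beta$ has orders $e-2$ and $2-e$.
\end{proof}

Let $\pi:Y_1\to X$ be the blowup of $Q$, with exceptional divisors $E_q=\proj\KK[y,x_1,\ldots,x_{n-1}]$. Stratify $Y_1$ by the $E_q$ and the strict transforms of the coordinate hyperplanes and of $V(h)$. On a coordinate subspace of $E_q$ involving $y$ and at least two $x_j$, the quadric $\theta$ is irreducible. On the $(y,x_j)$-line it has two distinct zeros. So $Y_1$ is a model with unimodular cones, and we add $h/x_0^{2sc}$ to $\Lambda$.

The nodes in $E_q$ are the point $\nu_q$ where all $x_j$ vanish, and the two zeros $p_j^\pm$ of $\theta$ on each $(y,x_j)$-line. We let $p_j^+$ be the one with $y=0$. The curves in $E_q$ are open subsets of lines and smooth conics, so $Y_1$ satisfies (S). Strata outside the $E_q$ have empty bad locus. Two defects remain.
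\begin{itemize}
\item Condition (R) fails at $\nu_q$. The lattice there has basis $y,x_1,\ldots,x_{n-1}$, and $\Lambda$ supplies only $y^2$ and the $x_j$. It holds at $p_j^\pm$, where $x_j$, $x_l/x_j$ and $h/x_j^2$ are coordinates.
\item On strata in $E_q$, the map $\iota$ need not be injective. Its fibers have length at most two, since $\theta$ is monic in $y$.
\end{itemize}

\subsection{Repairing the Exceptional Divisors}
Both defects are removed by one more hypersurface. Let $W\subset Y_1$ be the union of the nodes and curves of $Y_1$ and of the lines and conics $\overline S\cap V(y)$, for all surfaces $S$ in all $E_q$. Since $\theta|_{y=0}=\sum c_{jl}x_jx_l$, these extra curves leave $S$ only at the nodes $p_j^+$. At $p_j^+$, the linear part of $y/x_j$ on $E_q$ involves all the coordinates $x_l/x_j$ and $\theta/x_j^2$. So $W$ is as in Lemma \ref{lemma:extend}, with special nodes $p_j^+$ if $n\geq3$.

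Let $\mathcal P$ be the group of data on $Y_1$ whose divisor has the form $k\,\pi^*(cV(x_0))-\sum\epsilon_qE_q$ and for which $a_{C,\nu_q}=0$ for all $C$ and $q$. A \emph{flag} is a pair $(C,p)$ of a curve and a node of $\overline C$ other than the $\nu_q$.

\begin{lemma}\label{lemma:data}
The group $\mathcal P$ contains an ample datum with all $\epsilon_q$ odd and $a_{C,p}>0$ for all flags. For two distinct flags, the functions $a_{C,p}$ on $\mathcal P$ are not positive multiples of each other.
\end{lemma}
\begin{proof}
Take $\epsilon_q=3$ and $k\gg0$. On the closure of an old curve, the points of $Q$ have total class $sL$. So our divisor restricts to $(k-3s)L$, which has a monomial section vanishing exactly at the old nodes. On the closure of $S\cap V(h)$, the section $F_S$ vanishes exactly at the nodes, and the $E_q$ meet the curve only there. On the lines and conics in $E_q$, the degrees are $3$ and $6$, to be distributed over $2$ and $4$ flags. This proves the first claim.

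Given a flag $(C,p)$, there is a unit $u$ on $C$ with non-zero order at $p$ and order zero at the $\nu_q$. On an old curve we use a ratio of coordinates, on a rational curve this is clear, and otherwise we use (R). The datum $(0,\dv u)$ distinguishes $(C,p)$ from flags on other curves. Such data also distinguish two flags on the same curve, by (S) or rationality, unless it is an old curve. For a unit $u$ on an old curve, take $k=0$ and $\epsilon_q=\ord_qu$ for $q$ on that curve. This extends to an element of $\mathcal P$ with $a_{C,p}=\ord_pu$, and (S) applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Take a datum as in Lemma \ref{lemma:data} and an odd integer $m\gg0$. On each $\overline C$ choose a section with divisor $m\sum a_{C,p}p$, scaling those on the lines so that the values at $\nu_q$ agree. On each extra component of $W$, which is a smooth rational curve, choose a section vanishing only at its nodes, to high order at each. Lemma \ref{lemma:extend} gives a simple section $f$ with no zeros on $Z$. We claim that $Y_1^+$ is good for a suitable datum.

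At $\nu_q$ the section does not vanish, so the function $f$ has the class of $y^{m\epsilon_q}$ modulo the $x_j$. As $m\epsilon_q$ is odd, (R) now holds there, and hence everywhere.

For (V), we need only consider the pieces of a stratum $O\subset E_q$ of dimension at least two. Each fiber of $\iota$ contains at most one subscheme of length two. So $b(O)\leq0$, and the members of $\Bad(O)$ meeting $W$ form a family of dimension at most one. By Lemma \ref{lemma:bad}, both pieces have $b<0$. If $O$ is a surface, the curve $O\cap V(f)$ avoids $V(y)$, and so it is embedded by the units $y/x_j$ and $x_l/x_j$.

It remains to check (S) for the curves $S\cap V(f)$. For a curve $C\subset\overline S$, let $\rho_C$ be the order along $C$, as a functional on the units of $S$ coming from $\Lambda$. Given a flag $(C,p)$ in $\overline S$, let $C'$ be the other curve of $\overline S$ through $p$. Then $\rho_C$ and $\rho_{C'}$ are independent by (R). By Lemma \ref{lemma:mod} and the proof of Lemma \ref{lemma:extend}, each such flag gives an end with order functional
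\[
\rho_{C'}+(ma_{C,p}-\epsilon)\rho_C,\qquad\epsilon\in\{1,2\}.
\]
If $S\subset E_q$, there is one further end $\rho_C+\rho_{C'}$ over each $p_j^+\in\overline S$. These further ends do not depend on $m$, so they are distinguished from the others for $m\gg0$. They are distinguished from each other by $x_l/x_j$, which has order $1$ over $p_j^+$ and $-1$ over $p_l^+$.

Suppose that the functionals of two flags $(C,p)$ and $(\tilde C,\tilde p)$ are positively proportional for infinitely many $m$. Letting $m$ grow gives $\rho_{\tilde C}=\lambda\rho_C$ with $\lambda>0$. Reducing modulo $\rho_C$ shows that the factor of proportionality is a constant $\mu>0$, determined by $\rho_{\tilde C'}\equiv\mu\rho_{C'}$. Hence $\lambda a_{\tilde C,\tilde p}=\mu a_{C,p}$. There are finitely many such equations, they do not depend on the datum, and by Lemma \ref{lemma:data} some $\delta\in\mathcal P$ satisfies none of them. We use the datum obtained by adding $2\delta$ to a large odd multiple of the original one.
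\end{proof}

\section{Separating the Cones}\label{sec:sep}
Let $Y$ be a good model. A \emph{collision} is a pair of distinct points $x,y\in|\Sigma|$ with $\trop(x)=\trop(y)$. By (R), they are non-zero and have different carriers. Let $V_x$ be the linear span of the image of the carrier of $x$, and put
\[
r(Y)=\min\{\dim(V_x+V_y)\mid(x,y)\text{ is a collision}\}.
\]
This is less than $2n$ if there is a collision, and is $\infty$ otherwise. We will show how to increase it.

\subsection{General Subdivisions}
Unimodular subdivisions are too rigid to be put in general position. We keep unimodularity only at small primes.

\begin{lemma}\label{lemma:generic}
There is a simplicial subdivision of $\Sigma$, with model $Y'$, which has a positive function and satisfies $r(Y')\geq r(Y)$, and whose cones are determined by their rays and have multiplicity prime to $n!$.
\end{lemma}
\begin{proof}
Start with the subdivision of Lemma \ref{lemma:subdiv}, with primitive ray generators $b_\rho$. If we move each $b_\rho$ slightly within its carrier in $\Sigma$, keeping the values of the positive function, we still have a subdivision with a positive function. Displacements of the form $n!\,v/k$, with $v$ integral and $k$ prime to $n!$, are dense and keep the multiplicities prime to $n!$.

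Consider two cones with disjoint sets of rays $I$ and $J$, whose relative interiors have carriers $\sigma$ and $\sigma'$ in $\Sigma$. For positive $\lambda_\rho,\mu_\rho$, the map
\[
(b,\lambda,\mu)\mapsto\sum\nolimits_I\lambda_\rho\trop(b_\rho)-\sum\nolimits_J\mu_\rho\trop(b_\rho)
\]
is a submersion to the span of $\trop(\sigma)\cup\trop(\sigma')$. Indeed, one ray of $I$ moves freely in $\sigma$, and one ray of $J$ in $\sigma'$. By Sard's theorem, zero is a regular value for all $b$ outside a nowhere dense semialgebraic set. For such $b$, if the two cones carry a collision, their images span this whole space, which has dimension at least $r(Y)$.

From any collision we obtain one with disjoint sets of rays by subtracting the same multiples of the common rays from both points. This only shrinks $V_x+V_y$. Hence $r(Y')\geq r(Y)$.
\end{proof}

\subsection{General Newton Polyhedra}
\begin{lemma}\label{lemma:prim}
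Let $e_1,\ldots,e_n\in M\cong\ZZ^n$ form a basis modulo every prime $\ell\leq n$. Consider tuples $(u_{ij})_{i<j}$ of lattice points $u_{ij}\in\RR_{>0}e_i+\RR_{>0}e_j$ such that all $u_{ij}$ and all their pairwise differences are primitive. These are Zariski dense in $\prod(\RR e_i+\RR e_j)$.
\end{lemma}
\begin{proof}
We choose the $u_{ij}$ one at a time, and show that each ranges over a Zariski dense subset of $M_{ij}=M\cap(\RR e_i+\RR e_j)$. For primes $\ell\leq n$, we require $u_{ij}\equiv e_i+e_j$ modulo $\ell$. These classes are distinct and non-zero. A prime $\ell>n$ can divide $u_{ij}-u'$, for an earlier choice $u'$, only if it divides the non-zero image of $u'$ in $M/M_{ij}$. For each of these finitely many primes, at most $\binom n2<\ell^2$ classes in $M_{ij}/\ell M_{ij}$ must be avoided, counting zero. We fix one of the others.

It remains to find primitive vectors in the resulting congruence class. Choose a basis of $M_{ij}$ inside the open cone. For each positive first coordinate allowed by the class, the Chinese remainder theorem gives infinitely many allowed positive second coordinates prime to it.
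\end{proof}

\begin{prop}\label{prop:round}
If a good model $Y$ has a collision, there is a good model $Y^+$ with $r(Y^+)>r(Y)$, whose open stratum is a principal open subset of $U$ containing any given finite subset.
\end{prop}
\begin{proof}
Replace $Y$ by the model of Lemma \ref{lemma:generic}. At a node $p$ with cone $\sigma$, let $e_1,\ldots,e_n$ be the primitive generators of $\sigma^\vee$. They correspond to the curves $C_i$ through $p$. Given a datum, write $a_i=a_{C_i,p}$. We will construct a simple section of $\CO(mD_\psi)$ whose Newton polyhedron at $p$ is generated by \emph{axial} exponents $ma_ie_i$ and \emph{free} exponents $u_{ij}\in\RR_{>0}e_i+\RR_{>0}e_j$, chosen independently at the different nodes.

To a non-maximal cone we assign the single exponent $0$, counted as axial. For an exponent $w$ of $\sigma$, let $\varphi_w$ be the linear function $\langle w,\cdot\rangle-m\psi$ on $\sigma$. For $x$ with carrier $\sigma$, let $T(x)$ be the set of exponents minimizing $\langle w,x\rangle$.

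\smallskip\noindent\emph{Step 1: the datum.}
Let $(x,y)$ be a collision and $w,w'$ axial exponents of the two carriers. Then $(\varphi_w(x)-\varphi_{w'}(y))/m$ is a linear function of the datum. We claim that it is non-zero.

If both carriers are non-maximal, it equals $\psi(y)-\psi(x)$. By (R), every $\psi$ is part of a datum, and some $\psi$ separates $x$ from $y$, since cones are simplicial and determined by their rays. Otherwise, say that $w=ma_{C,p}e$. On the data $(0,\dv u)$ with $u\in\CO(C)^*$, our function is $\ord_p(u)\langle e,x\rangle$, unless $w'=ma_{C,p'}e'$ belongs to the same curve. In that case it is $\ord_p(u)\langle e,x\rangle-\ord_{p'}(u)\langle e',y\rangle$. It is non-zero by (R) or (S), respectively.

The rational data with $D_\psi$ ample and all $a_{C,p}>0$ form a non-empty open cone, by \S\ref{sec:subdiv}. For the carriers $\sigma,\sigma'$ of a collision, put
\[
K=\{(\xi,\eta)\in\operatorname{span}\sigma\times\operatorname{span}\sigma'\mid\trop(\xi)=\trop(\eta)\}.
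\]
By the claim, we may choose a datum in the open cone such that, for all such $\sigma,\sigma'$ and all axial $w,w'$,
\begin{equation}\label{eqn:datum}
\varphi_w(\xi)-\varphi_{w'}(\eta)\ \text{ is not identically zero on }K.
\end{equation}
After scaling the datum, $L=\CO(D_\psi)$ has a section $s$ with divisor $\sum a_{C,p}p$ on each $\overline C$. We may also assume that for each node $p$ it has a section $s_p$ which is non-zero at $p$ and which, at every other node, vanishes on each axis at least to the same order as $s$. Such sections exist on $\Gamma$ once the divisors $a_{C,p}p$ are base point free, and they extend by Serre vanishing.

\smallskip\noindent\emph{Step 2: the exponents.}
Regard the free exponents $u$ and the number $m>0$ as real parameters. Let $(x,y)$ be a collision such that $T(x)$ and $T(y)$ each contain at most one axial exponent. Pick $w_0\in T(x)$ and $w_0'\in T(y)$, axial if possible. Consider the following linear forms in $(\xi,\eta,t)\in K\times\RR$:
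\begin{equation}\label{eqn:forms}
\langle w-w_0,\xi\rangle,\qquad\langle w'-w_0',\eta\rangle,\qquad t-\varphi_{w_0}(\xi),\qquad t-\varphi_{w_0'}(\eta),
\end{equation}
where $w\in T(x)\setminus\{w_0\}$ and $w'\in T(y)\setminus\{w_0'\}$. We impose two conditions.
\begin{itemize}
\item[(a)] For every such collision and every $t$, those forms \eqref{eqn:forms} which vanish at $(x,y,t)$ are linearly independent.
\item[(b)] For each surface $S$, the normals of the segments from $u_{ij}$ to $ma_ie_i$ and $ma_je_j$, taken at all nodes of $\overline S$ in the face of $\sigma^\vee$ corresponding to $S$, give pairwise non-proportional functionals on the units of $S$.
\end{itemize}

Both hold outside the zero set of a non-zero polynomial in $(u,m)$. For (b), this is because the units of $S$ surject onto the lattice of the face at each node, by (R), and the normals at different nodes vary independently. For (a), fix $m$, the two carriers, the two sets of exponents, and which of the last two forms are included. These forms define a map on the space of $(u,x,y,t)$, with $(x,y)\in K$ in the relative interiors of the carriers.

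This map is a submersion. Each form of the first two kinds has its own free exponent, whose variation changes that form alone. One of the last two forms is handled by $t$. If both occur, their difference can be changed by varying $w_0$ or $w_0'$ when one of these is free, and by varying $(x,y)$ otherwise, because of \eqref{eqn:datum}. By Sard's theorem, (a) holds for almost all $u$. The set of $(u,m)$ where it fails is thus semialgebraic of measure zero, as required.

By Lemma \ref{lemma:prim}, we can fix integral free exponents, primitive and with primitive differences at each node, so that (a) and (b) hold for all large $m$. Take $m$ divisible by every prime which divides the image of some $u_{jk}$ in some $M_\sigma/\ZZ e_i$. Then $ma_ie_i-u_{jk}$ is primitive, since a prime dividing it would divide $m$, and so also $u_{jk}$.

\smallskip\noindent\emph{Step 3: the section.}
Choose $m_0$ and sections $b_{p,ij}\in H^0(I_\Gamma\otimes L^{m_0})$ equal to $\chi^{u_{ij}}$ times a unit at $p$. For $k\gg0$ and $m\gg k$, let $f$ be a general element of the span of
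\[
s^m,\qquad s_p^{m-m_0}b_{p,ij},\qquad H^0(I_\Gamma^k\otimes L^m).
\]
On $\Gamma$, it is a multiple of $s^m$. The last space embeds $Y\setminus\Gamma$, so $f$ satisfies the first two conditions for simplicity and has no zeros on a given finite subset of $U$.

Fix a node $p$ and an interior point $x$ of its cone, and give $\chi^w$ the weight $\langle w,x\rangle$. Let $\alpha=\min a_i\langle e_i,x\rangle$, and let $\beta$ be the second smallest of the $\langle e_i,x\rangle$. There are constants $0<c\leq1$ and $c'$, independent of $x,k,m$, such that all monomials in $I_\Gamma$ have weight at least $c\beta$, and some $u_{ij}$ has weight at most $c'\beta$. The exponents in $T(x)$ have weight at most $\min(m\alpha,c'\beta)$. The sections $s$ and $s_{p'}$, for $p'\neq p$, have weight at least $\min(\alpha,c\beta)$. We now examine the terms of $f$.
\begin{itemize}
\item Elements of $I_\Gamma^k$ have weight at least $kc\beta>c'\beta$.
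\item For $p'\neq p$, the weight of $s_{p'}^{m-m_0}b_{p',ij}$ is at least $(m-m_0)\min(\alpha,c\beta)+c\beta$. This exceeds $m\alpha$ if $m_0\alpha<c\beta$. Otherwise it is at least $mc\beta/m_0>c'\beta$.
\item If $m\alpha>c'\beta$, then $s^m$ and all axial exponents have weight greater than $c'\beta$. If $m\alpha\leq c'\beta$, then $\alpha<c\beta\leq\beta$. So $\alpha$ is attained for a single $i$, and the initial form of $s^m$ is a multiple of $\chi^{ma_ie_i}$.
\item The section $s_p^{m-m_0}b_{p,ij}$ is $\chi^{u_{ij}}$ times a unit.
\end{itemize}
Thus $T(x)$ contains at most one axial exponent, and the initial form of $f$ is a general linear combination of the $\chi^w$ with $w\in T(x)$. By Step 2 and Remark \ref{rem:irr}, $f$ is simple.

\smallskip\noindent\emph{Step 4: conclusion.}
The model $Y^+$ is good by Lemmas \ref{lemma:mod} and \ref{lemma:bad} and condition (b). Record a point of $|\Sigma^+|$ as $(x,t)$, where $t$ is the value of $f$. A collision in $Y^+$ has the form $(x,t),(y,t)$ for a collision $(x,y)$ in $Y$, with carriers $\sigma,\sigma'$. The spans of the two new carriers are cut out in $\operatorname{span}\sigma\times\RR$ and $\operatorname{span}\sigma'\times\RR$ by those forms \eqref{eqn:forms} which vanish at $(x,y,t)$. Say there are $d$ of them in total.

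By (a), the dimensions of the two spans add up to $\dim\sigma+\dim\sigma'+2-d$, and their images under $\trop^+$ intersect in dimension $\dim K+1-d$. So the sum of the images has dimension
\[
\dim\sigma+\dim\sigma'-\dim K+1=\dim(V_x+V_y)+1>r(Y).\qedhere
\]
\end{proof}

\subsection{The Main Theorem}
\begin{thm}\label{thm:main}
Every finite subset $Z$ of a projective variety $X\subset\PP^N$ is contained in a very affine open subset $U$ which has a well-poised embedding. One can take $U$ to be the complement of a hypersurface section.
\end{thm}
\begin{proof}
Curves were treated in \S\ref{sec:grid}, so let $n\geq2$. By Proposition \ref{prop:good} and at most $2n$ applications of Proposition \ref{prop:round}, there is a model with $Z\subset U$ which satisfies (R) and (V) and has $\trop$ injective. By Proposition \ref{prop:crit}, it remains to remove the bad loci while keeping these properties.

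Suppose that some bad locus is non-empty. Let $\beta\geq-n$ be the largest value of $b$. Let $\gamma$ be the maximum, over all curves $C$, of the number of components of $\Bad(C)$ of dimension $\beta+1$. Pass to the subdivision of Lemma \ref{lemma:subdiv}, which does not change $(\beta,\gamma)$, and let $\psi$ be positive. For each curve $C$, let $s_C\in\Lambda$ give a section of $\CO(D_\psi)|_{\overline C}$ vanishing exactly at the nodes. By (V), we may choose a unit $u_C$ on $C$ which separates a member of a top-dimensional component of $\Bad(C)$. If $\Bad(C)=\emptyset$, take $u_C=1$.

Apply Lemma \ref{lemma:extend} with $W=\Gamma$ to the sections $u_Cs_C^m$. The new model satisfies (R) and (V), and $\trop^+$ is injective by Lemma \ref{lemma:mod}. By Lemma \ref{lemma:bad}, all its strata other than the old curves have $b<\beta$. On an old curve, $f/s_C^m\in\Lambda^+$ restricts to $u_C$. So $(\beta,\gamma)$ decreases lexicographically, and the process terminates.

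At every stage, the new open stratum is a principal open subset of the old one. Hence each is the complement of a hypersurface section of $X$.
\end{proof}

\begin{cor}\label{cor:proj}
Every projective variety has an embedding, by sections of a power of any given ample line bundle, such that for all $w\in\Trop(X^\circ)$ the saturation of $\In_w(I_X)$ by the product of the variables is prime.
\end{cor}
\begin{proof}
By construction $U=X\setminus V(g)$, for a form $g$ of some degree $d$ with $g/x_0^d\in\Lambda$. For $k\gg0$, use as coordinates the monomials of degree $dk$ in the $x_i$, the form $g^k$, and the products of $g^k$ with a basis of $\Lambda$. They embed $X$ with $X^\circ=U$, and their ratios generate $\Lambda$. The proof of Proposition \ref{prop:crit} shows that the initial degenerations of $X^\circ$ are integral.
\end{proof}

\begin{rem}\label{rem:smooth}
Suppose that $X$ is smooth and $\operatorname{char}\KK=0$. Every hypersurface used to cut a stratum above is a general member of a linear system without base points on that stratum, or is a reduced set of points, or is given by a primitive binomial. So all strata are smooth, and the initial degenerations of $U$ are smooth and connected. We make no claim of smoothness in positive characteristic.
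\end{rem}

\section{Grassmannians}\label{sec:grass}
\subsection{Valuations and Strata}
Let $R$ be a positively graded domain with $R_0=\KK$, and $\B$ a finite set of homogeneous generators. We call $(R,\B)$ well-poised if the resulting embedding of $\spec R$ is. A \emph{monomial} is a scalar multiple of a product of elements of $\B$. As in \cite{KM}, a weight $w$ on $\B$ defines a filtration of $R$ by spans of monomials, whose associated graded ring $\gr_wR$ is presented by the initial ideal. Part (2) of the next lemma is the theorem of Cummings and Manon on torus quotients \cite{CM}.

\begin{lemma}\label{lemma:val}
Let $(R,\B)$ be well-poised.
\begin{enumerate}
\item Let $v$ be a homogeneous real valuation such that the initial forms of $\B$ in $\gr_vR$ have transcendence degree $\dim R$. Then each space $\{v\geq a\}$ is spanned by monomials, and these initial forms are a well-poised generating set of $\gr_vR$.
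\item If $\B$ is homogeneous for a grading by an abelian group, the subring with degrees in a subgroup has a well-poised generating set consisting of monomials, which generates all monomials in that subring.
\item If a prime $\fp$ is minimal over an ideal generated by monomials, then it is generated by $\B\cap\fp$, and $(R/\fp,\B\setminus\fp)$ is well-poised.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The weight $w=v(\B)$ is tropical, so $\gr_wR$ is a domain of dimension $\dim R$. The natural map $\gr_wR\to\gr_vR$ has image of the same dimension, so it is injective. Hence the two filtrations agree. Initial ideals of an initial ideal are initial ideals of the original one, which gives the last claim.

(2) Take generators of the monoid of monomials in the subring $R'$. A tropical weight $w'$ for $R'$ comes from a valuation of its fraction field. Extending this valuation gives a tropical weight $w$ for $R$, and $\gr_{w'}R'$ is a subring of $\gr_wR$.

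(3) The prime $\fp$ is minimal over $\langle\B\cap\fp\rangle$. Let $v$ be the order along a component, dominating $V(\fp)$, of the exceptional divisor of the normalized blowup of this ideal. It is homogeneous, and (1) applies because normalization is finite. So $\fp=\{v>0\}$ is spanned by monomials. The ring $R/\fp$ is the part of $\gr_vR$ of value zero, and we apply (2).
\end{proof}

\begin{lemma}\label{lemma:curve}
If $(R,\B)$ is well-poised and $\dim R=2$, then the curve $\proj R$ is unibranch at every point where a monomial vanishes.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:val}(2), we may assume that $R$ is generated in degree one. Let $d$ be its degree, and let $p$ be a point of the normalization over the given point. Some monomial vanishes at $p$ and some does not, so Lemma \ref{lemma:val}(1) applies to $\ord_p$. Since $\dim R_m=md+O(1)$, the supremum of $\ord_p(f)/\deg f$ is $d$. It is attained by an element of $\B$, which then vanishes at no other point of the normalization. But this element vanishes on every branch through the given point.
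\end{proof}

\subsection{Reduction to the Equivariant Case}
Let $V$ be a vector space of dimension $r$, let $0<k<r$ and $d\geq1$, and put $R=\bigoplus_mH^0(\Gr(k,V),\CO(dm))$.

\begin{prop}\label{prop:equiv}
If $R$ has a well-poised set of homogeneous generators, then it has one consisting of weight vectors for a maximal torus of $\operatorname{GL}(V)$.
\end{prop}
\begin{proof}
Let $T$ be a torus of largest dimension, containing the scalars, for which there is a well-poised set $\B$ of weight vectors. Let $F$ be a component of the fixed locus of $T$. The elements of $\B$ not vanishing on $F$ have weights proportional to their degrees. So the common zero set of the others is pointwise fixed, and has $F$ as a component. Cutting by further elements of $\B$ and using Lemma \ref{lemma:val}(3) repeatedly, we find a point $E\in F$ whose ideal is generated by elements of $\B$.

Choose a $T$-stable complement $E'$ of $E$ in $V$. Let $\lambda_E$ be the one-parameter subgroup with weight $0$ on $E$ and $1$ on $E'$. In the chart $\Hom(E,E')$, each $R_m$ is a space of polynomials, graded by $\lambda_E$ according to degree, and $\ord_E$ is the lowest degree occurring. Hence $\gr_{\ord_E}R\cong R$, equivariantly for $T$. Since $\B$ provides local parameters at $E$, Lemma \ref{lemma:val}(1) applies. It gives a well-poised generating set of weight vectors for both $T$ and $\lambda_E$.

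By maximality $\lambda_E\subset T$, so $F=\{E\}$. Thus $T$ has finitely many fixed points. This forces its weight spaces in $V$ to be lines. The fixed points are then all the coordinate subspaces $E$, and the $\lambda_E$ generate the diagonal torus.
\end{proof}

\subsection{The Classification}
\begin{thm}\label{thm:grass}
Suppose that $\operatorname{char}\KK\neq2$. Then $R$ has a well-poised set of homogeneous generators if and only if $\min(k,r-k)\leq2$.
\end{thm}
\begin{proof}
For $\min(k,r-k)\leq2$, the Pl\"ucker coordinates are well-poised \cite{SS}, and we apply Lemma \ref{lemma:val}(2). Suppose that $\min(k,r-k)\geq3$ and $(R,\B)$ is well-poised. By Proposition \ref{prop:equiv}, we may assume that $\B$ consists of weight vectors. A coordinate $\Gr(3,6)$ is a component of the fixed locus of a subtorus, so by Lemma \ref{lemma:val}(3) we may assume that $(k,r)=(3,6)$.

Call an element of the Pl\"ucker ring \emph{forced} if some power of it is a monomial. The Pl\"ucker coordinates are forced, since their powers span weight spaces. Work in the chart of matrices $(I\mid A)$, where the Pl\"ucker coordinates are the minors of $A=(a_{ij})$. Put
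\[
e_1=a_{11}a_{22}a_{33},\qquad e_2=a_{12}a_{23}a_{31},\qquad e_3=a_{13}a_{21}a_{32},
\]
\[
o_1=a_{11}a_{23}a_{32},\qquad o_2=a_{13}a_{22}a_{31},\qquad o_3=a_{12}a_{21}a_{33}.
\]
Each $e_i-o_j$ is, up to sign, a product of two Pl\"ucker coordinates, of total weight $\mathbf 1=(1,\ldots,1)$.

We claim that $e_2-e_3$ is forced. Let $v$ be the monomial valuation with value $0$ on the diagonal entries of $A$ and $1$ on the others. Lemma \ref{lemma:val}(1) applies, since the entries are ratios of Pl\"ucker coordinates. A section of weight $m\mathbf 1$ is a polynomial whose exponent matrices have all row and column sums equal to $m$. It is a combination of products of $2m$ minors of total size $3m$, so it vanishes to order at least $m$ at the matrix of ones. If its value is at least $3m$, it involves no diagonal entry. It is then a form of degree $m$ in $e_2$ and $e_3$, hence a multiple of $(e_2-e_3)^m$. For $d\mid m$, this one-dimensional space is spanned by a monomial, which proves the claim.

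If $c_1,\ldots,c_6$ are the columns of $(I\mid A)$, then
\begin{align*}
\det(c_1\times c_4,\ c_2\times c_5,\ c_3\times c_6)&=e_3-e_2,\\
\det(c_1\times c_2,\ c_4\times c_5,\ c_3\times c_6)&=e_2+e_3-o_1-o_2.
\end{align*}
The claim applies to any ordering of the columns. So $e_1-e_2$, $e_2-e_3$ and $e_2+e_3-o_1-o_2$ are all forced.

The matrices with non-zero entries form a torus bundle over the dense torus of the cubic $e_1e_2e_3=o_1o_2o_3$ in $\PP^5$. The fibers are the orbits of the maximal torus. Our three forms cut out the irreducible plane cubic
\[
D:\quad(o_1+o_2)^3=8o_1o_2o_3,
\]
which has two branches at the point $o_1=o_2=0$. The preimage of $D$ gives a prime $\fp$ to which Lemma \ref{lemma:val}(3) applies. Let $R'\subset R/\fp$ be the subring with weights in $\ZZ\mathbf 1$. It is well-poised by Lemma \ref{lemma:val}(2).

None of the $e_i-o_j$ vanishes on $D$, nor does $\det A$, which equals $e_1-o_3$ there. So no Pl\"ucker coordinate vanishes on $V(\fp)$. Since $\mathbf 1$ is interior to the cone of their weights, every invariant rational function on $V(\fp)$ is a ratio of elements of $R'$. Thus $D\dashrightarrow\proj R'$ is birational. At the singular point of $D$ we have $e_1-o_3\neq0$, so the map is regular there, and $\proj R'$ has at least two branches at the image. But the forced element $e_1-o_1$ vanishes at this point. This contradicts Lemma \ref{lemma:curve}.
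\end{proof}

\end{document}
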